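\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\Pv}{(\PP^N)^\vee}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sing}{Sing}

\title{On higher Gauss maps of smooth varieties}
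\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05}
\keywords{higher Gauss map, contact locus, dual defect, scroll, spinor variety}

\begin{document}

\begin{abstract}
We determine, in every characteristic and for every $m \leq N-2$, the smooth varieties $X \subset \PN$ whose $m$-th Gauss map in the sense of Zak is not generically finite. They are the scrolls over a $q$-dimensional base with $\dim X > (N-m+1)q$ and, for $m=13$, the spinor tenfold in $\PP^{15}$. No separability is assumed. Furukawa and Ito treated the case where $m=\dim X+1$ and the map is separable. We also give a formula for the dimension of a general $m$-th contact locus in terms of the dual defect.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic $p \geq 0$. Consider a non-degenerate irreducible projective variety $X \subset \PN$ of dimension $n\geq 1$. For $n \leq m < N$, let $P_m^X \subset \Gr(m,\PN) \times X$ be the closure of the set of pairs $(L,x)$ such that $x$ is a smooth point and $L$ contains the embedded tangent space $\TT_xX$. Following F.~L.~Zak \cite[I, \S 2]{Zak}, the projection
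\[
\gamma_m : P_m^X \longrightarrow X_m^* := \gamma_m(P_m^X) \subset \Gr(m,\PN)
\]
is called the \emph{$m$-th Gauss map}. Its fibers, viewed in $X$, are the \emph{$m$-th contact loci}, and the dimension $\delta_m$ of a general fiber is the \emph{$m$-th defect}. Thus $X^* = X^*_{N-1}$ is the dual variety and $\delta_{N-1}$ is the dual defect.

For smooth $X$, Zak's theorem on tangencies gives $\delta_m \leq m-n$. E.~Ballico \cite{Bal} proved that $\delta_m$ is a convex function of $m$ when $X$ is reflexive. K.~Furukawa and A.~Ito removed this assumption, and proved that a general contact locus is linear whenever $\gamma_m$ is separable \cite[Theorem~1.1]{FI}. They then settled the first case beyond the ordinary Gauss map: if $X$ is smooth, $n<N-2$, and $\gamma_{n+1}$ is separable, then either $\gamma_{n+1}$ is birational or $X$ is the Segre variety $\PP^1\times\PP^{n-1}$ \cite[Theorem~1.2]{FI}.

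We extend the last result to all $m \leq N-2$ and remove the separability assumption from the classification. A \emph{scroll} is a projective bundle over a smooth variety of positive dimension, embedded so that the fibers are linear. The \emph{spinor tenfold} $S_{10}\subset \PP^{15}$ is the closure of the set of points $(1:\omega:\Pf(\omega))$, where $\omega$ is an alternating $5\times 5$ matrix and $\Pf(\omega)$ is the vector of its five signed principal Pfaffians of order $4$.

\begin{thm}\label{main}
Let $X \subset \PN$ be a smooth non-degenerate variety of dimension $n$ in characteristic $p\geq 0$, and let $n \leq m \leq N-2$. Then $\gamma_m$ fails to be generically finite exactly in the following cases:
\begin{enumerate}
\item[(a)] $X$ is a scroll over a base of dimension $q$, and $n>(N-m+1)q$. Here $\delta_m = n-(N-m+1)q$.
\item[(b)] $X$ is projectively equivalent to $S_{10}\subset\PP^{15}$, and $m=13$. Here $\delta_m=1$.
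\end{enumerate}
In both cases $\gamma_m$ is separable and a general contact locus is linear. In all other cases, $\gamma_m$ is birational if and only if it is separable.
\end{thm}

The first half of the proof shows that the dual defect determines all the other defects.

\begin{thm}\label{formula}
Let $X\subsetneq \PN$ be a smooth non-degenerate variety of dimension $n$ in characteristic $p\geq 0$, and put $q=(n-\delta_{N-1})/2$. For $n\leq m<N$ we have
\[
\delta_m=\max\{0,\ n-(N-m+1)q\}.
\]
If $\delta_m>0$, then $\gamma_m$ is separable and a general $m$-th contact locus is linear.
\end{thm}

For small $m-n$ we obtain the following. Part (1) includes codimension two, which \cite{FI} covers only for $p=0$.

\begin{cor}\label{small}
Let $X\subset\PN$ be a smooth non-degenerate variety of dimension $n$ in characteristic $p\geq0$.
\begin{enumerate}
\item If $n\leq N-2$, then $\gamma_{n+1}$ is generically finite unless $X$ is the Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$.
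\item If $i\in\{2,3\}$ and $n+i\leq N-2$, then $\gamma_{n+i}$ is generically finite unless $X$ is a scroll over a curve with $N\leq 2n+i-2$, or $i=3$ and $X=S_{10}$.
\end{enumerate}
\end{cor}

These results are tied to the theory of dual defective varieties developed by L.~Ein \cite{Ein1,Ein2}. By Theorem~\ref{formula}, $\delta_{N-2}>0$ is equivalent to $\delta_{N-1}>n/3$. Over $\mathbb C$, P.~Ionescu and F.~Russo \cite[Corollary~3.5]{IR} proved that only scrolls and $S_{10}$ satisfy this inequality. So over $\mathbb C$, Theorem~\ref{main} follows from Theorem~\ref{formula} and their result. Their proof uses extremal contractions, the classification of complex manifolds covered by large linear spaces, and Mukai's classification of Fano manifolds. We replace these tools by a characteristic-free classification of the possible normal bundles of contact loci (Theorem~\ref{bundle}), and we reconstruct $X$ from the normal bundle.

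The one value of $m$ outside Theorem~\ref{main} is $m=N-1$, where the problem is to classify all smooth dual defective varieties. We do not solve it: we treat only the range $\delta_{N-1}>n/3$ and codimension two. For recent progress over $\mathbb C$, see T.~Fedorov \cite{Fed}.

We classify the relevant vector bundles in \S 2. In \S 3 we prove Theorem~\ref{formula}; separability is obtained there from A.~Beilinson's theory of singular support. In \S 4 we recognize scrolls and the spinor tenfold, prove Theorem~\ref{main} and Corollary~\ref{small}, and give an application to singular varieties.

\section{Quadratic bundles on projective spaces}

We write $\PP(V)$ for the space of lines in $V$. A quadratic form $Q$ is \emph{non-degenerate} if its polar form $Q(u+v)-Q(u)-Q(v)$ is so. A subspace is \emph{totally singular} if $Q$ vanishes on it. These conventions allow $p=2$.

\begin{defn}
A non-zero vector bundle $E$ on $\PP^k$, $k\geq1$, is \emph{admissible} if it is globally generated and carries a quadratic form $Q\in H^0(S^2(E^\vee)(1))$ which is non-degenerate at every point.
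\end{defn}

Such a bundle satisfies $E\simeq E^\vee(1)$. Hence it has even rank $2q$, and
\begin{equation}\label{type}
E|_\ell\simeq\sO(1)^{q}\oplus\sO^{q}\quad\text{for every line }\ell .
\end{equation}
The subbundle $\sO(1)^q\subset E|_\ell$ is totally singular, because $H^0(\sO_\ell(-1))=0$. Our aim in this section is the following classification.

\begin{thm}\label{bundle}
Let $E$ be an admissible bundle of rank $2q$ on $\PP^k$ with $k>q$. Then either $E\simeq\sO(1)^q\oplus\sO^q$, or $(k,q)=(4,3)$ and $E\simeq\Omega^2_{\PP^4}(3)$.
\end{thm}

\subsection{Sections of admissible bundles}

Let $E$ be admissible of rank $2q$ on $\PP^k=\PP(V)$, and put $W=H^0(E)$. Dualizing $W\otimes\sO\to E$ makes $E\simeq E^\vee(1)$ a subbundle of $W^\vee\otimes\sO(1)$. So each $w\in W$ gives a linear map $\hat w:V\to W^\vee$, depending linearly on $w$, and the zero scheme of $w$ is the linear space $\PP(\ker\hat w)$.

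\begin{lem}\label{zero}
Suppose that the zero scheme $F$ of $w\in W$ is non-empty. Then $\im(\hat w)\otimes\sO_F(1)$ is a totally singular subbundle of $E|_F$. In particular, $F$ has codimension at most $q$.
\end{lem}

\begin{proof}
Let $[y]\in F$ and $u\in V\setminus\ker\hat w$, and let $\ell$ be the line through $[y]$ and $[u]$. Since $\hat w(u+ty)=\hat w(u)$, the vector $\hat w(u)$ lies in the fiber of $E(-1)$ at each point of $\ell\setminus\{[y]\}$, and hence also at $[y]$. It therefore spans a subbundle $\sO(1)\subset E|_\ell$, on which $Q$ vanishes. This proves the first assertion, and $\rk\hat w\leq q$ follows.
\end{proof}

Over $\mathbb C$, the next lemma is the bound of B.~Ilic and J.~M.~Landsberg \cite{IL} for spaces of symmetric matrices of constant rank. We adapt their Lefschetz-type argument to \'etale cohomology.

\begin{lem}\label{IL}
If a subspace $W_0\subset W$ generates $E$, then $\dim W_0\geq 2q+k$.
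\end{lem}

\begin{proof}
Write $\dim W_0=2q+\mu$, and let $\sQ\subset\PP(E)$ be the divisor $Q=0$. The variety
\[
\Omega=\{(y,[w])\in\PP^k\times\PP(W_0)\mid Q(w(y))\neq0\}
\]
is the complement of a divisor of bidegree $(1,2)$. So it is smooth and affine, of dimension $k+2q+\mu-1$. It is also an $\mathbb A^\mu$-bundle over $\PP(E)\setminus\sQ$.

Suppose $\mu<k$, and take cohomology with $\mathbb Q_l$-coefficients, $l\neq p$. By Artin vanishing,
\[
H_c^{2q-1}(\PP(E)\setminus\sQ)\simeq H_c^{2q-1+2\mu}(\Omega)=0 .
\]
Hence $H^{2q-2}(\PP(E))\to H^{2q-2}(\sQ)$ is surjective. On the other hand, $\sQ\to\PP^k$ is a smooth family of quadrics of dimension $2q-2$ over a simply connected base. Its Leray spectral sequence is concentrated in even degrees, so it degenerates. The middle Betti number of a fiber is $2$, and thus $b_{2q-2}(\sQ)=b_{2q-2}(\PP(E))+1$. This is a contradiction.
\end{proof}

\begin{prop}\label{restrict}
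If $k>q$, then $W\to H^0(E|_\ell)$ is surjective for a general line $\ell\subset\PP^k$.
\end{prop}

\begin{proof}
Let $\nu\leq h^0(E|_\ell)=3q$ be the rank of this map for general $\ell$. Over a dense open subset of $\Gr(1,\PP^k)$, the kernels form a vector bundle whose total space $J$ has dimension $2(k-1)+\dim W-\nu$. Let $Y\subset W$ be the closure of the image of $J$, and let $w\in Y$ be general (we allow $Y=0$). Put $a=\rk\hat w$. The zero scheme $F\simeq\PP^{k-a}$ of $w$ contains a line, and the fiber of $J\to Y$ over $w$ consists of lines in $F$. Therefore
\[
\dim Y\geq \dim J-2(k-a-1)=\dim W-\nu+2a .
\]

Let $A\simeq\sO_F(1)^a$ be the subbundle of $E|_F$ given by Lemma~\ref{zero}, and let $W'$ be the image of $W$ in $H^0(E|_F/A)$. All elements of $Y$ have rank at most $a$, so every $w'$ in the Zariski tangent space $T_wY$ satisfies $\hat w'(\ker\hat w)\subset\im\hat w$. This says that $w'$ maps to zero in $W'$. Hence $\dim Y\leq\dim W-\dim W'$, and we obtain
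\begin{equation}\label{nu}
\nu\geq 2a+\dim W' .
\end{equation}

Now consider the exact sequence
\[
0\to A^\perp/A\to E|_F/A\to A^\vee(1)\simeq\sO_F^{a}\to0 .
\]
Since $W'$ generates the middle term, it surjects onto $H^0(\sO_F^a)$, and the kernel $W_1$ of this surjection generates $A^\perp/A$. By \eqref{nu}, $\nu\geq3a+\dim W_1$. If $a<q$, then $A^\perp/A$, with the form induced by $Q$, is admissible of rank $2(q-a)$ on $F$. Lemma~\ref{IL} then gives
\[
\nu\geq 3a+2(q-a)+(k-a)=2q+k>3q,
\]
which is impossible. Thus $a=q$ and $\nu=3q$.
\end{proof}

\subsection{Lines through a point}

We shall use the following standard construction twice. Let $G$ be a vector bundle on $\PP^s$, $s\geq2$, and suppose that $G|_\ell\simeq\sO(1)^a\oplus\sO^b$ for all lines $\ell$ through a point $x$. Let $\sigma:\widetilde\PP\to\PP^s$ be the blow-up at $x$, let $\rho:\widetilde\PP\to\PP(T_x\PP^s)=\PP^{s-1}$ be the projection, and put $\sL=\sigma^*\sO(1)$. By base change, $A=\rho_*\sigma^*(G(-1))$ is locally free of rank $a$, and there is an exact sequence
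\begin{equation}\label{HN}
0\to\rho^*A\otimes\sL\to\sigma^*G\to\rho^*B\to0
\end{equation}
with $B$ locally free of rank $b$. Its restriction to the exceptional divisor is
\begin{equation}\label{AB}
0\to A\to G_x\otimes\sO_{\PP^{s-1}}\to B\to0 .
\end{equation}
The fiber of $A$ at the direction of $\ell$ is the fiber at $x$ of $\sO(1)^a\subset G|_\ell$. Let $h$ and $t$ be the hyperplane classes of $\PP^s$ and $\PP^{s-1}$, and write $\ch(B)=\beta(t)$. Since $ht=h^2$ on $\widetilde\PP$, the two sequences give
\begin{equation}\label{chern}
\ch(G(-1))=a+b-(1-e^{-h})\beta(h)\quad\text{in }\mathbb Q[h]/(h^{s+1}).
\end{equation}

The idea of factoring a Chern polynomial in Step 2 below comes from the study of uniform bundles; see \cite{Tango,EHS}. The use of Beilinson's spectral sequence in Step 3 follows \cite{Ein1}.

\begin{proof}[Proof of Theorem~\ref{bundle}]
\emph{Step 1.} Choose a line $\ell_0$ as in Proposition~\ref{restrict} and a point $x\in\ell_0$. Put $s=k-1\geq q$ and $P=\PP(T_x\PP^k)=\PP^s$. The construction applied to $E$ at $x$ gives a totally singular subbundle $S\subset E_x\otimes\sO_P$ of rank $q$, and exact sequences
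\begin{equation}\label{S}
0\to S\to\sO_P^{2q}\to S^\vee\to0,\qquad
0\to\rho^*S\otimes\sL\to\sigma^*E\to\rho^*S^\vee\to0 .
\end{equation}
Put $b=c_1(S^\vee)\geq0$. If $b=0$, the globally generated bundle $S^\vee$ is trivial. The second sequence then splits, since $H^1(\sL)=0$, and $E\simeq\sO(1)^q\oplus\sO^q$. This always happens for $q=1$, as $E_x$ then has only two totally singular lines. So we assume $b>0$ and $s\geq q\geq2$.

Let $w\in W$ vanish at $x$. Its restriction to any line through $x$ is a section of $\sO(1)^q$, so its derivative at $x$ defines a homomorphism $\sO_P(-1)\to S$. By the choice of $\ell_0$, the resulting sections generate $G:=S(1)$ at the point $v_0\in P$ corresponding to $\ell_0$. Moreover, $G$ is a subbundle of $\sO_P(1)^{2q}$. Hence $G$ splits as $\sO(1)^{q-b}\oplus\sO^b$ on every line of $P$ through $v_0$.

\emph{Step 2.} Apply the construction to $G$ at $v_0$. We get bundles $A$ and $B$ on $\PP^{s-1}$, of ranks $q-b$ and $b$. By \eqref{S}, $\ch(S)+\ch(S^\vee)=2q$. By \eqref{chern}, this means
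\[
(1-e^{-h})\bigl(\beta(h)-e^h\beta(-h)\bigr)\equiv0 \pmod{h^{s+1}} .
\]
Thus $\beta(t)\equiv e^t\beta(-t) \pmod{t^s}$, that is,
\begin{equation}\label{selfdual}
c(B)=c(B^\vee(1))\quad\text{on }\PP^{s-1}.
\end{equation}
In particular $2c_1(B)=b$. So $b$ is even and $B$ is non-trivial. By \eqref{AB}, $A\neq0$, and both $A$ and $B$ have rank at most $q-1\leq s-1$.

Regard $c(A)$ and $c(B)$ as polynomials in $\ZZ[t]$, of degrees at most $q-b$ and $b$. Their product is non-constant, has degree at most $q\leq s$, and is congruent to $1$ modulo $t^s$. It follows that
\[
q=s,\qquad c(A)c(B)=1+ut^s\ \text{ with }u\neq0,\qquad \deg c(B)=b .
\]
Hence $c(B)=\prod_{i=1}^b(1+z_it)$, where the $z_i$ are distinct non-zero complex numbers of the same absolute value. Since $b\leq s-1$, \eqref{selfdual} is an equality of polynomials, so the set $\{z_i\}$ is stable under $z\mapsto1-z$. Thus $|z_i|=|1-z_i|$, and each $z_i$ has real part $1/2$. A line meets a circle in at most two points. Therefore $b=2$ and $c(B)=1+t+et^2$, where $e=|z_1|^2$ is a positive integer. By \eqref{AB}, $A^\vee$ is globally generated and
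\[
c(A^\vee)=(1-t+et^2)^{-1}=1+t+(1-e)t^2+(1-2e)t^3+\cdots .
\]
As $1-2e<0$, we must have $s-1\leq2$. Together with $s-1\geq b=2$, this gives $s=q=3$ and $k=4$.

\emph{Step 3.} The quadric $Q=0$ in $\PP(E_x)$ is isomorphic to the Klein quadric $\Gr(1,\PP^3)$. Each of its two families of planes is a $\PP^3$, with tautological bundle $T_{\PP^3}(-2)\simeq\Omega^2_{\PP^3}(2)$ of first Chern class $-2$. The bundle $S$ defines a morphism from $P=\PP^3$ to one of these families. Since $c_1(S)=-2$, it is a linear isomorphism. So $S\simeq\Omega_P^2(2)$ and $S^\vee\simeq\Omega_P^1(2)$. In particular $S$, $S(-1)$ and $S^\vee(-1)$ have no cohomology, and the only cohomology of $S^\vee(-2)$ is a one-dimensional $H^1$.

We use the second sequence in \eqref{S}, together with $R\rho_*\sL^{-1}=0$ and
\[
R^1\rho_*\sL^{-2}=\sO_P(-1),\qquad R^1\rho_*\sL^{-3}=\sO_P(-1)\oplus\sO_P(-2).
\]
It shows that $E(-1)$ and $E(-2)$ have no cohomology, and that the only cohomology of $E(-3)$ is a one-dimensional $H^2$. By Serre duality and $E^\vee\simeq E(-1)$, the bundles $E(-4)$ and $E(-5)$ have no cohomology either. The spectral sequence of \cite{Bei1} converges to $E(-1)$ and has terms
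\[
H^i(E(-1-j))\otimes\Omega^j_{\PP^4}(j),\qquad 0\leq j\leq4 .
\]
Only the term $i=j=2$ is non-zero. Hence $E(-1)\simeq\Omega^2_{\PP^4}(2)$.
\end{proof}

\section{A formula for $m$-th defects}

In this section $X\subsetneq\PN$ is smooth and non-degenerate, and $k=\delta_{N-1}$. Put $\sK=N_{X/\PN}^\vee(1)$. It fits into the exact sequence
\begin{equation}\label{jets}
0\to\sK\to H^0(\PN,\sO(1))\otimes\sO_X\to\mathcal P^1(\sO_X(1))\to0,
\end{equation}
where $\mathcal P^1$ denotes the bundle of first jets. Put $r=N-m$, and identify an $m$-plane with the $r$-dimensional space $U$ of its linear equations. Then $P_m^X$ is the Grassmann bundle of $r$-dimensional subspaces of $\sK$. The scheme-theoretic fiber of $\gamma_m$ over $U$ is the zero scheme $Z(U)\subset X$ of $U\otimes\sO_X\to\mathcal P^1(\sO_X(1))$. For a hyperplane $H$, $Z(H)$ is the singular scheme of $X\cap H$. For a basis $H_1,\dots,H_r$ of $U$, we have
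\begin{equation}\label{cap}
Z(U)=Z(H_1)\cap\dots\cap Z(H_r)
\end{equation}
as schemes. A general $U\in X_m^*$ contains a general tangent hyperplane, so $\delta_m\leq k$.

\subsection{Contact loci of hyperplanes}

Let $I\subset\PN\times\Pv$ be the point--hyperplane incidence variety. It is the projectivized cotangent bundle of both factors. For a proper closed subvariety $Y$ of either factor, let $C(Y)\subset I$ be its conormal variety, which is irreducible of dimension $N-1$. Thus $C(X)=P_{N-1}^X$.

Fix a prime $l\neq p$. Beilinson \cite{Bei2} attaches to each bounded constructible complex $\mathcal F$ of $\ZZ/l$-sheaves on a smooth variety a closed conical subset $SS(\mathcal F)$ of the cotangent bundle. Its formation commutes with restriction to open subsets. We need the following properties.
\begin{enumerate}
\item[(S1)] $\mathcal F$ is locally constant if and only if $\PP SS(\mathcal F)=\emptyset$. The singular support of a non-zero local system on a smooth closed subvariety is the conormal bundle of that subvariety \cite[Lemmas~2.1 and 2.5]{Bei2}.
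\item[(S2)] $SS(\mathcal F)$ is the union of the singular supports of the simple constituents of the perverse cohomology sheaves of $\mathcal F$ \cite[Theorem~1.4(ii)]{Bei2}.
\item[(S3)] If $\mathcal F$ lives on $\PN$ and $R(\mathcal F)$ is its Radon transform on $\Pv$, then $\PP SS(R(\mathcal F))=\PP SS(\mathcal F)$ in $I$ \cite[Lemma~3.3]{Bei2}.
\end{enumerate}
For $p=0$, the following lemma is the biduality theorem.

\begin{lem}\label{reflexive}
If $k>0$, then $C(X)=C(X^*)$.
\end{lem}

\begin{proof}
Apply (S1)--(S3) to the constant sheaf on $X$. We obtain a simple perverse sheaf $\mathcal G$ on $\Pv$ with
\[
\emptyset\neq\PP SS(\mathcal G)\subset C(X).
\]
By (S1), $\mathcal G$ is locally constant on $\Pv\setminus X^*$. This open set is simply connected by Zariski--Nagata purity, because $X^*$ has codimension $k+1\geq2$. If $\mathcal G$ had full support, it would be the intermediate extension of a constant sheaf, hence constant. This contradicts $\PP SS(\mathcal G)\neq\emptyset$.

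So the support of $\mathcal G$ is an irreducible variety $Y\subsetneq\Pv$. Near a general point of $Y$, $\mathcal G$ is a shifted non-zero local system on a smooth subvariety. By (S1), $C(Y)\subset\PP SS(\mathcal G)\subset C(X)$. Comparing dimensions gives $C(Y)=C(X)$, and then $Y=X^*$.
\end{proof}

Assume $k>0$, and call a hyperplane \emph{good} if it is a smooth point of $X^*$. The next lemma is due to Ein \cite[\S2]{Ein1} for $p=0$.

\begin{lem}\label{ein}
Let $H$ be a good hyperplane. Then $\Lambda=Z(H)$ is a $k$-plane as a scheme, and $E=N_{\Lambda/X}$ is admissible of rank $2q=n-k$. For every line $\ell\subset\Lambda$,
\begin{equation}\label{degrees}
\deg T_X|_\ell=n+1-q,\qquad \deg\sK|_\ell=-q .
\end{equation}
\end{lem}

\begin{proof}
Over the smooth locus of $X^*$, the variety $C(X)=C(X^*)$ is the projectivized conormal bundle of $X^*$. This gives the first assertion. Since $X$ is not linear, $E\neq0$.

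Let $f$ be a local equation of $X\cap H$ in $X$. Both $f$ and $df$ vanish along $\Lambda$, so $f\in I_\Lambda^2$. Thus $H$ defines a quadratic form $Q\in H^0(S^2(E^\vee)(1))$. As $Z(H)=\Lambda$ as schemes, the partial derivatives of $f$ generate $I_\Lambda/I_\Lambda^2$. This says that the polar form of $Q$ is non-degenerate. Further, $E\simeq E^\vee(1)$ is generated by the linear forms vanishing on $\Lambda$. So $E$ is admissible. By \eqref{type}, $\deg T_X|_\ell=k+1+q=n+1-q$. By \eqref{jets}, $\deg\sK|_\ell=\deg T_X|_\ell-(n+1)$.
\end{proof}

\subsection{Contact loci of $m$-planes}

The passage from hyperplanes to $m$-planes by means of \eqref{cap} goes back to S.~L.~Kleiman and R.~Piene \cite[pp.~108--109]{KP}.

\begin{proof}[Proof of Theorem~\ref{formula}]
If $k=0$, both sides of the formula vanish. Assume $k>0$, and let $U\in X_m^*$ be general. Then $\PP(U)\subset X^*$ contains a good hyperplane, so $U$ has a basis $H_1,\dots,H_r$ of good hyperplanes. By \eqref{cap}, $Z(U)$ is a linear space as a scheme. By generic flatness, $\gamma_m$ is smooth over a neighborhood of $U$ in $X_m^*$. In particular it is separable.

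Put $\Lambda=Z(H_1)$ and $E=N_{\Lambda/X}$. For $x\in Z(U)$ we have $\Lambda\subset\TT_xX\subset H_i$. Hence each $H_i$ defines a section of $E^\vee(1)\simeq E$, whose zero scheme is $\Lambda\cap Z(H_i)$. By Lemma~\ref{zero}, this is a linear space of codimension at most $q$ in $\Lambda$. Therefore
\[
\delta_m\geq k-(r-1)q=n-(r+1)q .
\]

It remains to prove equality when $\delta_m>0$. Take a line $\ell$ in the fiber $Z(U)\simeq\PP^{\delta_m}$. The normal bundle of this fiber in $P_m^X$ is trivial, so $\deg T_{P_m^X}|_\ell=\delta_m+1$. The relative tangent bundle of $P_m^X\to X$ restricts on $\ell$ to $U^\vee\otimes(\sK|_\ell/(U\otimes\sO_\ell))$, which has degree $-rq$ by \eqref{degrees}. Hence $\delta_m+1=(n+1-q)-rq$.
\end{proof}

\begin{ex}\label{exscroll}
Let $X$ be a scroll over a base of dimension $b$, with $n>2b$. A hyperplane $H$ tangent at $x$ contains the fiber $\Pi$ through $x$, and $Z(H)\cap\Pi$ is the zero scheme of a section of $N_{\Pi/X}^\vee(1)\simeq\sO(1)^b$. So it is a linear space of dimension at least $n-2b>0$. Hence $k>0$. Applying \eqref{degrees} to a line in $Z(H)\cap\Pi$, with $H$ good, gives $q=b$.
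\end{ex}

\begin{ex}\label{exspinor}
Let $X=S_{10}$. Translations in $\omega$ and the action of $GL_5$ extend to projective automorphisms of $X$. They move any hyperplane tangent at a point of the chart $\{(1:\omega:\Pf(\omega))\}$ to the hyperplane cutting out $\Pf_0(\omega)=0$. This is a non-degenerate quadratic form in six of the ten variables, so $k=4$ and $q=3$. By Theorem~\ref{formula}, $\delta_{13}=1$, and $\delta_m=0$ for $m\leq12$.
\end{ex}

\begin{rem}
The assumption $\delta_m>0$ in the last assertion of Theorem~\ref{formula} is necessary. Here is a known type of example (see the references in \cite[\S1]{FI}). Let $p>0$ and $a=pe$, where $e>1$ is prime to $p$. The tangent line to the smooth curve $(1:t:t^a:t^{a+1})$ in $\PP^3$ depends only on $t^a$. So $\gamma_1$ is inseparable, and a general contact locus consists of $e$ points.
\end{rem}

\section{Varieties with positive $m$-th defect}

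We keep the notation of \S3. The main task of this section is to prove the following statement, which for complex varieties is due to Ionescu and Russo \cite{IR}.

\begin{thm}\label{third}
Let $X\subsetneq\PN$ be smooth and non-degenerate in characteristic $p\geq0$, with dual defect $k>n/3$. Then $X$ is a scroll over a base of dimension $q=(n-k)/2$, or $X$ is projectively equivalent to $S_{10}\subset\PP^{15}$.
\end{thm}

Let us first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\delta_m>0$ with $m\leq N-2$. Theorem~\ref{formula} gives $n>(N-m+1)q\geq3q$, so $k=n-2q>n/3$. By Theorem~\ref{third} and Example~\ref{exspinor}, we are in case (a) or (b). The converse, the values of $\delta_m$, separability and linearity follow from Theorem~\ref{formula} and Examples~\ref{exscroll} and \ref{exspinor}. Finally, if $\gamma_m$ is generically finite and separable, then its general fiber is a single point by \cite[Theorem~1.1]{FI}, so it is birational.
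\end{proof}

In the next two subsections we assume $k>0$, fix a good hyperplane $H$, and put $\Lambda=Z(H)$ and $E=N_{\Lambda/X}$.

\subsection{Scrolls}

For $p=0$, the following lemma is \cite[Theorem~1.7]{Ein2}.

\begin{lem}\label{scroll}
Suppose that $X$ contains an $(n-q)$-plane $\Pi$ with trivial normal bundle, where $n>2q>0$. Then $X$ is a scroll over a base of dimension $q$.
\end{lem}

\begin{proof}
The Hilbert scheme of $(n-q)$-planes in $X$ is smooth of dimension $q$ at $[\Pi]$. Let $B$ be its reduced irreducible component through $[\Pi]$, and let $\mathcal U\to B$ be the universal family. The morphism $\mathcal U\to X$ is \'etale along the fiber over $[\Pi]$, so it is surjective and separable. Chern classes are constant in families, so $c(N_{\Pi_1/X})=1$ for all $[\Pi_1]\in B$.

Suppose that two distinct members $\Pi_1,\Pi_2$ meet in a linear space $F$, of codimension $j\geq1$ in each. Then $N_{F/\Pi_2}\simeq\sO_F(1)^j$ is a subbundle of $N_{\Pi_1/X}|_F$. The quotient has rank $q-j$ and total Chern class $(1+h)^{-j}$. Since $\dim F=n-q-j>q-j$, its Chern class of degree $q-j+1$ is non-zero, which is absurd.

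So $\mathcal U\to X$ is bijective and birational. By Zariski's main theorem it is an isomorphism, and then $B$ is smooth.
\end{proof}

\begin{prop}\label{split}
If $k\geq2$ and $E\simeq\sO(1)^q\oplus\sO^q$, then $X$ is a scroll over a base of dimension $q$.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
0\to E\to N_{\Lambda/\PN}\simeq\sO(1)^{N-k}\to N_{X/\PN}|_\Lambda\to0 .
\]
Since $k\geq2$, it shows that $H^0(N_{X/\PN}|_\Lambda(-j))=0$ for $j\geq2$. The subbundle $\sO(1)^q\subset E\subset\sO(1)^{N-k}$ equals $N_{\Lambda/\Pi}$ for a linear space $\Pi\supset\Lambda$ of dimension $k+q=n-q$.

We claim that $\Pi\subset X$. Let $J$ be the ideal sheaf of $\Lambda$ in $\Pi$. If $I_X\sO_\Pi\subset J^j$ for some $j\geq1$, we get a homomorphism
\[
N_{X/\PN}^\vee|_\Lambda\to J^j/J^{j+1}\simeq S^j(\sO_\Lambda(-1)^q).
\]
It is zero for $j=1$ because $N_{\Lambda/\Pi}\subset E$, and for $j\geq2$ by the above vanishing. By induction $I_X\sO_\Pi\subset J^j$ for all $j$, which proves the claim.

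Now $N_{\Pi/X}|_\Lambda\simeq\sO^q$. By Horrocks' criterion, a bundle on a projective space splits if its restriction to some plane splits (see \cite[I, Theorem~2.3.2]{OSS}; the proof works in any characteristic). So $N_{\Pi/X}$ is trivial, and Lemma~\ref{scroll} applies.
\end{proof}

\subsection{The spinor tenfold}

It is classical that $S_{10}$ projects birationally onto $\PP^{10}$ from a $4$-plane contained in it. We show that $X$ has the same property, and we compute the inverse map.

\begin{prop}\label{spinor}
If $k=4$ and $E\simeq\Omega^2_{\PP^4}(3)$, then $X$ is projectively equivalent to $S_{10}\subset\PP^{15}$.
\end{prop}

\begin{proof}
Here $n=10$. Write $\Lambda=\PP(V)$. The fiber of $E(-1)\subset\bigwedge^2V^\vee\otimes\sO$ at $y$ is the space of alternating forms $\omega$ on $V$ with $y\subset\ker\omega$, and $H^0(E^\vee(1))=\bigwedge^2V$. The Pfaffian of the induced form on $V/y$ is a section $Q_0$ of $S^2(E^\vee)(1)$. It vanishes exactly on the forms of rank at most $2$.

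\emph{Step 1.} We show that $H^0(S^j(E^\vee)(1))$ is spanned by $Q_0$ for $j=2$, and is zero for $j\geq3$. Let $\phi$ be a section, and let $\ell$ be a line through $y\in\Lambda$. In the splitting $E^\vee|_\ell\simeq\sO(-1)^3\oplus\sO^3$, each monomial occurring in $\phi|_\ell$ has at most one factor from $\sO(-1)^3$. So the form $\phi_y$ on $E_y$ has multiplicity at least $j-1$ along the fiber of $\sO(1)^3\subset E|_\ell$. This fiber consists of the forms $\omega$ with $\ell\subset\PP(\ker\omega)$. As $\ell$ varies, these subspaces cover the quadric $Q_{0,y}=0$. Hence $Q_{0,y}^{j-1}$ divides $\phi_y$. Since $\phi_y$ has degree $j$, it vanishes if $j\geq3$. If $j=2$, then $\phi/Q_0$ is a regular function on $\Lambda$, hence constant.

By Step 1 and non-degeneracy, a linear form whose restriction to $X$ lies in $I_\Lambda^2(1)$ is a multiple of the equation $z$ of $H$. So the linear forms vanishing on $\Lambda$, taken modulo $z$, embed in the $10$-dimensional space $H^0(E^\vee(1))$. They generate $E^\vee(1)\simeq E$, so by Lemma~\ref{IL} they fill this space. Hence $N=15$. We choose coordinates $(z:\omega_{ij}:y_0:\dots:y_4)$ such that the $y_i$ restrict to coordinates on $\Lambda$, and the $\omega_{ij}$ vanish on $\Lambda$ and induce the corresponding basis of $\bigwedge^2V$.

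\emph{Step 2.} Let $\widetilde X$ be the blow-up of $X$ along $\Lambda$, with exceptional divisor
\[
D=\PP(E)=\{(y,[\omega])\mid y\subset\ker\omega\}.
\]
Projection from $\Lambda$ is a morphism $g=(z:\omega):\widetilde X\to\PP^{10}$. It maps $D$ birationally onto the hyperplane $H_\infty=\{z=0\}$, with inverse $[\omega]\mapsto([\Pf(\omega)],[\omega])$.

The divisor $X\cap H$ is connected and is singular only along $\Lambda$. So it is normal, and hence integral. It has multiplicity $2$ along $\Lambda$, so its strict transform $\widetilde H$ satisfies
\[
g^*H_\infty=D+\widetilde H .
\]
By Step 1, the scheme $\sQ=\widetilde H\cap D$ is defined in $D$ by $Q_0$. It is the variety of point--plane flags in $\Lambda$. In particular $\widetilde H$ is smooth along $\sQ$.

Let $\lambda\subset\sQ$ be the curve obtained by fixing $\omega$ of rank $2$ and moving $y$ along a line in $\PP(\ker\omega)$. It is contracted by $g$ and has degree $1$ with respect to $\sO_X(1)$, so $D\cdot\lambda=1$. Thus $N_{\sQ/\widetilde H}|_\lambda\simeq\sO(1)$. As $T_{\sQ}$ is globally generated, $\lambda$ is a free rational curve in the smooth locus of $\widetilde H$. Its deformations cover a dense subset of $\widetilde H$, and $g$ contracts all of them. Therefore $\dim g(\widetilde H)\leq8$.

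\emph{Step 3.} By Step 2, the scheme-theoretic fiber of $g$ over a general point of $H_\infty$ is a fiber of $g|_D$, hence one reduced point. By properness and Nakayama's lemma, $g$ is a closed immersion over a neighborhood of this point. Since $\dim\widetilde X=10$, it is an isomorphism there. The morphism
\[
X\setminus H=g^{-1}(\PP^{10}\setminus H_\infty)\longrightarrow\PP^{10}\setminus H_\infty=\mathbb A^{10}
\]
is thus proper, affine and birational, so it is an isomorphism.

Consequently $y_i/z=f_i(\omega/z)$ on $X$ for some polynomials $f_i$. The function $y_i/z$ has a pole of order exactly $2$ along $D$, and $g$ identifies the generic points of $D$ and $H_\infty$. Hence $\deg f_i=2$. The quadratic parts of the $f_i$ define the map $H_\infty\dashrightarrow D\to\Lambda$, which is $[\omega]\mapsto[\Pf(\omega)]$. The five Pfaffians have no common factor, so these quadratic parts are $c\Pf_i$ for a constant $c\neq0$. After subtracting linear forms in $z,\omega$ from the $y_i$ and rescaling, we get $f_i=\Pf_i$. Thus $X=S_{10}$.
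\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}]
The inequality $k>n/3$ means $k>q\geq1$. By Lemma~\ref{ein} and Theorem~\ref{bundle}, either Proposition~\ref{split} or Proposition~\ref{spinor} applies.
\end{proof}

\subsection{Consequences}

As in \cite{FI}, we use the fact that the Picard group of a smooth $X\subset\PN$ with $N\leq2n-2$ is finitely generated of rank one. This is the Barth--Larsen theorem for $p=0$, and \cite[Theorem~(3.1)]{Spe} for $p>0$.

\begin{proof}[Proof of Corollary~\ref{small}]
First suppose that $1\leq i\leq3$, $n+i\leq N-2$ and $\delta_{n+i}>0$. Case (b) of Theorem~\ref{main} has $i=3$. In case (a), the Picard rank is at least two, so $N\geq2n-1$ and
\[
n>(N-n-i+1)q\geq\max\{3,\,n-i\}\cdot q .
\]
If $q\geq2$, this gives $6<n<2i$, which is impossible. So $q=1$ and $N\leq2n+i-2$. This proves (2). For $i=1$, it shows that $X$ is a scroll over a curve in $\PP^{2n-1}$.

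Next we reach the same conclusion when $N=n+2$ and $k=\delta_{n+1}>0$; for $p=0$ this is \cite[Theorem~3.4]{Ein1}. Take $H$, $\Lambda$ and $E$ as in Lemma~\ref{ein}. The linear forms vanishing on $\Lambda$, modulo the equation of $H$, form a space of dimension $2q+1$ which generates $E$. By Lemma~\ref{IL}, $k=1$ and $n=2q+1$.

Suppose $n\geq5$, and let $h$ be the hyperplane class of $X$. The Picard rank is one, so $c_1(\sK)=-qh$ modulo torsion by \eqref{degrees}. Since $c_2(N_{X/\PN})=\deg(X)h^2$, we get $c(\sK)=1-qh+eh^2$ modulo torsion, with $e\in\ZZ$. Write $(1-qt+et^2)^{-1}=\sum s_jt^j$, and let $\eta$ be the class of $\gamma_{N-1}^*\sO(1)$ on $\PP(\sK)$. Then $\eta^{j+1}h^{n-j}=s_j\deg X$ for $0\leq j\leq n$. So these $s_j$ are non-negative, and $s_n=0$.

If $t^2-qt+e$ had real roots, we would have $s_n>0$, as $n$ is odd and $q>0$. So its roots have arguments $\pm\theta$ with $0<\theta<\pi/2$, and $s_j$ has the sign of $\sin((j+1)\theta)$. This forces $\theta=\pi/(n+1)$. Then $q^2/e=4\cos^2\theta$ is a rational algebraic integer in $[3,4)$, so it equals $3$. This gives $n=5$, $q=2$ and $3e=4$, a contradiction.

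Hence $n=3$, and $\Lambda$ is a line with normal bundle $\sO(1)\oplus\sO$. It moves in a one-dimensional family of lines in $X$ through a fixed point $x\in\Lambda$. These lines lie in $X\cap H$, whose tangent cone at $x$ is a union of two planes. So one of these planes lies in $X$. Its normal bundle has degree $0$ on $\Lambda$, and Lemma~\ref{scroll} shows that $X\subset\PP^5$ is a scroll over a curve.

Finally, let $X\subset\PP^{2n-1}$ be a scroll over a curve $B$, and let $\Pi$ be the fiber over a point $o\in B$. The $n$ linear forms defining $\Pi$ generate $\sO_X(1)\otimes\sO_X(-\Pi)$. They define a morphism $X\to\PP^{n-1}$ which is a linear isomorphism on each fiber. Thus $X\simeq B\times\PP^{n-1}$ and $\sO_X(1)\simeq\sO_B(o)\boxtimes\sO(1)$. Since $\sO_B(o)$ is very ample, $B\simeq\PP^1$, and $X$ is the Segre variety.
\end{proof}

For singular $X$, Zak's theorem gives $\delta_m\leq m-n+\dim\Sing(X)+1$. Apart from the two types of exceptions, the term $m-n$ can be dropped.

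\begin{cor}
Let $X\subset\PN$ be a non-degenerate projective variety, put $s=\dim\Sing(X)$, and let $n\leq m\leq N-2$. Then $\delta_m\leq s+1$, unless the section of $X$ by a general linear space of codimension $s+1$ is a scroll or the spinor tenfold.
\end{cor}

\begin{proof}
Suppose $\delta_m>s+1$, and let $M$ be a general linear space of codimension $s+1$. Then $X'=X\cap M$ is smooth, irreducible and non-degenerate in $M$, of dimension $n-s-1\geq1$. Let $L'\subset M$ be an $(m-s-1)$-plane tangent to $X'$ at $x$. Since $M$ is transversal to $X$, the span $L$ of $L'$ and $\TT_xX$ is an $m$-plane with $L\cap M=L'$. The contact locus of $L$ has dimension at least $\delta_m$ at $x$. Its intersection with $M$ therefore has positive dimension, and it lies in the contact locus of $L'$. Hence $\delta_{m-s-1}(X')>0$, and Theorem~\ref{main} applies to $X'\subset M$.
\end{proof}

\end{document}
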